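# A short proof of the $L^q$–$L^r$ estimates for the generalized Oseen evolution operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hishida's $L^q$–$L^r$ estimates, $1<q\le r<\infty$, for the linearized flow past a rigid body in $\mathbb R^3$ with time-dependent translational and angular velocities. For $q<6/5$, the energy identity bounds $\int\|\nabla u\|_2\,dt$ by a power less than one of $\sup\|u\|_q$. An explicit test function bounds $\sup\|u\|_q$ linearly by the same integral, so the estimate closes in one step. The constants depend on the velocities only through their supremum, and not on their Hölder norms.

## 1. Introduction

Let $D\subset\mathbb R^3$ be an exterior domain with $C^{1,1}$ boundary. We write $\|\cdot\|_p$ for the $L^p$ norm, $p'$ for the conjugate exponent, $\langle\cdot,\cdot\rangle$ for the pairing over $D$, and $B_R=\{|x|<R\}$.

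For $1<p<\infty$, let $L^p_\sigma$ be the closure in $L^p(D)$ of the space $C^\infty_{0,\sigma}$ of smooth solenoidal fields with compact support in $D$. It consists of the solenoidal $L^p$ fields with zero normal trace. The Helmholtz projection $P:L^p(D)\to L^p_\sigma$ is bounded, and $(L^p_\sigma)^*=L^{p'}_\sigma$ [SS].

Given $\eta,\omega:[0,\infty)\to\mathbb R^3$, put
$$
b(x,t)=\eta(t)+\omega(t)\times x,\qquad K(t)v=b\cdot\nabla v-\omega(t)\times v .
$$
Let $T(t,s)$ be the solution operator $f\mapsto u(t)$ of
$$
\partial_tu=P(\Delta+K(t))u,\qquad u|_{\partial D}=0,\qquad u(s)=f. \tag{1}
$$

**Theorem.** *Let $\eta,\omega\in C^\theta_{\rm loc}([0,\infty);\mathbb R^3)$ for some $\theta\in(0,1)$, and suppose that $|\eta(t)|+|\omega(t)|\le m$ for all $t\ge0$. For $1<q\le r<\infty$ there is a constant $C=C(m,q,r,D)$ such that*
$$
\|T(t,s)f\|_r+\|T(t,s)^*f\|_r\le C(t-s)^{-\frac32\left(\frac1q-\frac1r\right)}\|f\|_q \tag{2}
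$$
*for all $t>s\ge0$ and $f\in L^q_\sigma$.*

### Previous results

For constant velocities, such estimates were proved for the Stokes semigroup by Iwashita [I] and Maremonti–Solonnikov [MS], among others. Kobayashi–Shibata [KS] treated translation, and Hishida–Shibata [HS] and Shibata [S] treated rotation.

For time-dependent velocities, Hansel and Rhandi [HR] constructed $T(t,s)$ and proved its $L^q$–$L^r$ estimates on bounded time intervals. Hishida [H18, Theorem 2.1] proved (2) for bounded, globally Hölder continuous velocities, with $C$ depending also on $\theta$ and the Hölder norm. The later gradient and $L^\infty$ estimates [H20] and weighted estimates [A] build on that theorem. I know of no other proof of it.

The proof in [H18] has four parts:

1. It makes the short-time estimates uniform in $s$ by retracing the construction of [HR], using Tanabe–Sobolevskii theory and a pressure estimate.
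2. It cuts off the whole-space flow with the Bogovskii operator, which must also be estimated in a negative Sobolev norm.
3. It proves $L^r$ boundedness by a bootstrap through the ranges $2<r<3$, $3<r<6$ and $r\ge6$, using a dyadic growth lemma.
4. It repeats the cut-off and the bootstrap for the adjoint.

### What is new

The proof below needs no bootstrap, Bogovskii operator or pressure estimate, and it does not enter the construction of $T(t,s)$. The main new step is inequality (9), which replaces the bootstrap by a single absorption. The uniform short-time bound is proved directly, and no lemma of [H18] is assumed.

The conclusion is also somewhat stronger than in [H18]. Local Hölder continuity is assumed only so that the existence theorem applies, and it does not affect the constants.

Two ideas are retained from [MS] and [H18]: the use of duality together with the energy identity, and the passage from $L^q$ boundedness to $L^2$ decay, which goes back to Nash [N]. Comparison with a cut-off whole-space flow is also used in [H18].

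## 2. Quoted facts and a duality identity

Besides the Sobolev, Calderón–Zygmund and Riesz–Thorin inequalities, we use three facts. None of them contains large-time information about an exterior problem.

**(F1) Existence** ([HR], in the corrected form stated in [H20, Proposition 2.1]). For locally Hölder continuous $\eta,\omega$, the operators $T(t,s)$ form a strongly continuous evolution family on each $L^p_\sigma$, $1<p<\infty$, consistently in $p$. If $f\in C^\infty_{0,\sigma}$, then $u=T(\cdot,s)f$ belongs to $C^1((s,\infty);L^2_\sigma)$, solves (1), and takes values in
$$
Y=\{v\in L^2_\sigma\cap H^1_0(D)\cap H^2(D):\ |x|\nabla v\in L^2(D)\}.
$$
We use this statement only qualitatively.

**(F2) The Stokes semigroup for short times** [FS94]. The operator $-A=P\Delta$, with domain $L^p_\sigma\cap W^{1,p}_0(D)\cap W^{2,p}(D)$, generates an analytic semigroup on each $L^p_\sigma$, $1<p<\infty$, consistently in $p$. Since $\|\nabla v\|_p^2\le C\|v\|_p\|v\|_{W^{2,p}}$, it follows that
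$$
\|e^{-\sigma A}h\|_p+\sigma^{1/2}\|\nabla e^{-\sigma A}h\|_p\le C\|h\|_p\qquad(0<\sigma\le1). \tag{3}
$$

**(F3) The Oseen tensor** [LR, Chapter 11]. Let $\mathbb P$ be the Helmholtz projection on $\mathbb R^3$. The convolution kernel $E(\cdot,\sigma)$ of $e^{\sigma\Delta}\mathbb P$ satisfies
$$
|\nabla^jE(z,\sigma)|\le C_j\,(|z|+\sqrt\sigma)^{-3-j}\qquad(j\ge0,\ \sigma>0). \tag{4}
$$

Fix $\zeta\in C_0^\infty(B_2)$ with $\zeta=1$ on $B_1$, and put $\zeta_N(x)=\zeta(x/N)$.

For $v,\varphi\in Y$ we have $Kv\cdot\varphi+v\cdot K\varphi=\operatorname{div}((v\cdot\varphi)b)$. Integrate against $\zeta_N$ and let $N\to\infty$. The function $b\cdot\nabla\zeta_N$ is uniformly bounded and vanishes on $B_N$, so
$$
\langle Kv,\varphi\rangle=-\langle v,K\varphi\rangle .
$$
Hence $u=T(\cdot,s)f$, with $f\in C^\infty_{0,\sigma}$, satisfies the energy identity
$$
\frac12\frac{d}{d\tau}\|u\|_2^2=-\|\nabla u\|_2^2 . \tag{5}
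$$

Call $\varphi$ a *test field* on $[s,t]$ if $\varphi\in C([s,t];L^2_\sigma)\cap C^1((s,t);L^2_\sigma)$ and $\varphi(\tau)\in Y$ for $s<\tau<t$. Differentiating $\langle u,\varphi\rangle$ and integrating by parts gives
$$
\langle u(t),\varphi(t)\rangle=\langle f,\varphi(s)\rangle+\int_s^t\langle u,\mathcal L\varphi\rangle\,d\tau,
\qquad \mathcal L=\partial_\tau+\Delta-K(\tau). \tag{6}
$$
The integral converges absolutely in each application below.

**The adjoint.** Fix $t$, and let $\widetilde T$ be the evolution family for the velocities
$$
\sigma\mapsto-(\eta,\omega)\bigl(\max\{t-\sigma,0\}\bigr).
$$
They satisfy the hypotheses of the Theorem with the same $m$. For $g\in C^\infty_{0,\sigma}$, the test field $\varphi(\tau)=\widetilde T(t-\tau,0)g$ satisfies $P\mathcal L\varphi=0$. By (6) and density,
$$
T(t,s)^*=\widetilde T(t-s,0). \tag{7}
$$
So any case of (2) that is proved for $T$, for all velocities bounded by $m$, also holds for $T^*$.

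## 3. Three lemmas

In this section $1<q<2$, $0\ne f\in C^\infty_{0,\sigma}$, and $u$ is the corresponding solution of (1). We translate time so that $s=0$. Positive constants $c,C$ depend only on $m,q,D$.

Choose $R$ with $\mathbb R^3\setminus D\subset B_R$, and set
$$
L=2R+m+1,\qquad \ell(t)=\|u(t)\|_{L^q(D\cap B_L)},\qquad M(t)=\sup_{0\le\tau\le t}\|u(\tau)\|_q .
$$
By (F1), $M(t)$ is finite for each $t$.

### Energy

**Lemma 1.** *Let $\kappa=(3/q-3/2)^{-1}$. For $t>0$,*
$$
\|u(t)\|_2\le C\,t^{-1/(2\kappa)}M(t). \tag{8}
$$
*If $q<6/5$, so that $\kappa<1$, then for $0<a\le t$,*
$$
\int_a^t\|\nabla u(\tau)\|_2\,d\tau\le C\,M(t)^{\kappa}\,\|u(a)\|_2^{1-\kappa}. \tag{9}
$$

*Proof.* Fix $t$, and write $M=M(t)$, $y=\|u\|_2$ and $d=\|\nabla u\|_2$. Since $(1+\kappa)/2=\kappa/q+1/6$, the Hölder and Sobolev inequalities give
$$
y^{1+\kappa}\le\|u\|_q^\kappa\,\|u\|_6\le CM^\kappa d\qquad\text{on }(0,t].
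$$
By (5), $y$ is nonincreasing, so it suffices to work on the interval where $y>0$. There $y'=-d^2/y$, and therefore
$$
(y^{-2\kappa})'=2\kappa\left(\frac{d}{y^{1+\kappa}}\right)^2\ge cM^{-2\kappa}.
$$
If $\kappa<1$, we also have
$$
-(y^{1-\kappa})'=(1-\kappa)\,\frac{d}{y^{1+\kappa}}\;d\ge cM^{-\kappa}d .
$$
Integrating these two inequalities gives (8) and (9). ∎

The first computation is Nash's. The second is analogous to Łojasiewicz's argument for the finite length of gradient trajectories.

### Away from the obstacle

**Lemma 2.** *For all $t>0$,*
$$
\|u(t)\|_q\le C\Bigl(\|f\|_q+\ell(t)+\int_0^t\ell(\tau)\,d\tau\Bigr).
$$

*Proof.* It suffices to estimate $\langle u(t),g\rangle$ for vector fields $g\in C_0^\infty(\{|x|>L\})$ with $\|g\|_{q'}\le1$.

*The whole-space solution.* We use the standard change to the inertial frame (cf. [GH]). Define rotations $Q(\tau)$ and vectors $\gamma(\tau)$ on $[0,t]$ by
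$$
Q'v=Q(\omega\times v)\quad(v\in\mathbb R^3),\qquad \gamma'=Q\eta,\qquad Q(t)=I,\quad\gamma(t)=0 .
$$
Put
$$
X=Q(\tau)x+\gamma(\tau),\qquad W(x,\tau)=Q(\tau)^\top\bigl(e^{(t-\tau)\Delta}\mathbb Pg\bigr)(X).
$$
We have $\partial_\tau X=Qb$ and $(Q^\top)'v=-\omega\times Q^\top v$, so the chain rule gives $\partial_\tau W=KW-\Delta W$. Thus, on $\mathbb R^3$,
$$
\mathcal LW=0,\qquad\operatorname{div}W=0,\qquad W(t)=\mathbb Pg,\qquad\|W(0)\|_{q'}\le C .
$$

Let $x\in B_{2R}$, $y\in\operatorname{supp}g$ and $z=X-y$. If $t-\tau\le1$, then $|X|\le2R+m$, so $|z|\ge1$. Hence $|z|+\sqrt{t-\tau}\ge\max\{1,|z|\}$ for every $\tau\in[0,t]$. The function $\max\{1,|z|\}^{-3}$ belongs to $L^q(\mathbb R^3)$. Therefore (4) and Hölder's inequality give
$$
|\nabla^jW|\le C\quad\text{on }B_{2R}\times[0,t],\qquad0\le j\le3. \tag{10}
$$
Since $\mathcal LW=0$, the same bound holds for $\partial_\tau W$ and $\nabla\partial_\tau W$.

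*The cut-off.* We use Poincaré's vector potential and set
$$
Z(x,\tau)=\operatorname{curl}\Bigl(\zeta_R(x)\int_0^1\lambda\,W(\lambda x,\tau)\times x\,d\lambda\Bigr).
$$
The field $Z$ is solenoidal and supported in $B_{2R}$. It equals $W$ on $B_R$, because $\operatorname{div}W=0$ implies
$$
\operatorname{curl}_x\bigl(\lambda W(\lambda x,\tau)\times x\bigr)=\partial_\lambda\bigl(\lambda^2W(\lambda x,\tau)\bigr).
$$
The bounds just proved for $W$ give $|Z|+|\mathcal LZ|\le C$.

The field $\varphi=W-Z$ is solenoidal, smooth in $x$, and zero on $B_R$. For fixed $g$ and $t$, the functions $W$, $(1+|x|)\nabla W$, $\nabla^2W$ and $\partial_\tau W$ are continuous on $\mathbb R^3\times[0,t]$. By (4), they are $O(|x|^{-3})$ uniformly in $\tau$. So $\varphi$ is a test field.

Since $g-\mathbb Pg$ is a gradient in $L^2$, we have $\langle u(t),W(t)\rangle=\langle u(t),g\rangle$. Thus (6) reads
$$
\langle u(t),g\rangle=\langle f,W(0)-Z(0)\rangle+\langle u(t),Z(t)\rangle-\int_0^t\langle u,\mathcal LZ\rangle\,d\tau .
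$$
The three terms are bounded by $C\|f\|_q$, $C\ell(t)$ and $C\int_0^t\ell$, respectively. ∎

### Near the obstacle, for short times

**Lemma 3.** *For $0<t\le1$,*
$$
\ell(t)\le C\|f\|_q+C\sqrt t\,M(t).
$$

*Proof.* Let $g\in C_0^\infty(D\cap B_L)$. We test with the Stokes flow $w(\sigma)=e^{-\sigma A}Pg$. To handle the unbounded coefficient of $K$, we first show that, for $p\in\{2,q'\}$,
$$
\|(1+|x|)\nabla w(\sigma)\|_p\le C\sigma^{-1/2}\|g\|_p\qquad(0<\sigma\le1). \tag{11}
$$
There is a general weighted theory [FS97], but this case follows directly from the vorticity equation.

For $N\ge2L$, let $\rho=|x|(\zeta_N-\zeta_L)\in C_0^\infty(D)$. This function vanishes on $B_L$ and equals $|x|$ for $2L\le|x|\le N$. Moreover, $|\nabla\rho|+|\Delta\rho|\le C$ independently of $N$.

The vorticity $\xi=\operatorname{curl}w$ solves the heat equation in $D$. Hence
$$
(\partial_\sigma-\Delta)(\rho\xi)=(\Delta\rho)\,\xi-2\sum_j\partial_j\bigl((\partial_j\rho)\,\xi\bigr)\qquad\text{in }\mathbb R^3\times(0,1].
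$$
Also $\rho\xi\in C([0,1];W^{-1,p}(\mathbb R^3))$, with initial value $\rho\operatorname{curl}Pg=\rho\operatorname{curl}g=0$. Duhamel's formula for the heat equation and (3) give
$$
\|\rho\xi(\sigma)\|_p\le C\|g\|_p\int_0^\sigma\bigl(1+(\sigma-\lambda)^{-1/2}\bigr)\lambda^{-1/2}\,d\lambda\le C\|g\|_p .
$$
Apply the Calderón–Zygmund inequality $\|\nabla v\|_p\le C(\|\operatorname{curl}v\|_p+\|\operatorname{div}v\|_p)$ on $\mathbb R^3$ to $v=\rho w$. This yields
$$
\|\rho\nabla w\|_p\le C(\|\rho\xi\|_p+\|w\|_p)\le C\|g\|_p .
$$
Letting $N\to\infty$, and using (3) on $D\cap B_{2L}$, proves (11).

By (F2) and (11) with $p=2$, the field $\varphi(\tau)=w(t-\tau)$ is a test field. It satisfies $P(\partial_\tau+\Delta)\varphi=0$, so (6) reads
$$
\langle u(t),g\rangle=\langle f,w(t)\rangle-\int_0^t\langle u(\tau),K(\tau)w(t-\tau)\rangle\,d\tau .
$$
By (3) and (11) with $p=q'$, we have $\|K(\tau)w(t-\tau)\|_{q'}\le C(t-\tau)^{-1/2}\|g\|_{q'}$. Therefore
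$$
|\langle u(t),g\rangle|\le C\bigl(\|f\|_q+\sqrt t\,M(t)\bigr)\|g\|_{q'},
$$
which proves the lemma. ∎

## 4. Proof of the Theorem

**Step 1: boundedness for $1<q<6/5$.** We keep the notation of Section 3. Lemmas 2 and 3 give
$$
M(t)\le C\|f\|_q+C\sqrt t\,M(t)\qquad(0<t\le1).
$$
Choose $a=a(m,q,D)\in(0,1]$ with $C\sqrt a\le1/2$. Absorbing the last term and then using (8), we obtain
$$
M(a)+\|u(a)\|_2\le C\|f\|_q . \tag{12}
$$

Now let $a\le\tau\le t$. Since $D\cap B_L$ is bounded, we have both $\ell\le C\|u\|_2$ and $\ell\le C\|u\|_6\le C\|\nabla u\|_2$. By (5) and (12),
$$
\ell(\tau)\le C\|u(a)\|_2\le C\|f\|_q .
$$
By (9) and (12),
$$
\int_0^\tau\ell\le aM(a)+C\int_a^t\|\nabla u\|_2\le C\|f\|_q+CM(t)^\kappa\|f\|_q^{1-\kappa}.
$$
Insert these bounds in Lemma 2 at time $\tau$, take the supremum over $\tau\in[a,t]$, and use (12) on $[0,a]$. The result is
$$
M(t)\le C\|f\|_q+CM(t)^\kappa\|f\|_q^{1-\kappa},
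$$
with $C$ independent of $t$. Since $\kappa<1$ and $M(t)<\infty$, Young's inequality gives $M(t)\le C\|f\|_q$. By density and (7), both $T(t,s)$ and $T(t,s)^*$ are uniformly bounded on $L^q_\sigma$ for $1<q<6/5$.

**Step 2: boundedness for all $q$.** By duality, both operators are uniformly bounded on $L^q_\sigma$ for $6<q<\infty$. The Riesz–Thorin theorem, applied to $T(t,s)P$ and $T(t,s)^*P$, gives (2) for all $q=r\in(1,\infty)$.

**Step 3: decay.** Let $1<q<2$. Step 2 gives $M(t)\le C\|f\|_q$, so (8), density and (7) give (2) with $r=2$. Hölder's inequality between the cases $r=q$ and $r=2$ gives (2) for $1<q\le r\le2$. Duality gives it for $2\le q\le r<\infty$.

Finally, if $q<2<r$, write
$$
T(t,s)=T\bigl(t,\tfrac{s+t}2\bigr)\,T\bigl(\tfrac{s+t}2,s\bigr)
$$
and compose the $L^q$–$L^2$ and $L^2$–$L^r$ estimates. The estimate for the adjoint follows from (7). All constants depend only on $m,q,r,D$. ∎
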